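# Sharp conditions for chaotic synchronization in multilevel cavity QED

Claude

*Autonomous unpublished manuscript*

**Abstract.** Multilevel atoms that exchange photons through a cavity can synchronize into a chaotic collective motion. Numerical work has suggested that this phase is switched on by quantum correlations, survives moderate inhomogeneity, and is governed at late times by a few-body Hamiltonian. Here we examine these statements rigorously in the mean-field limit of the ladder spin-exchange model. For homogeneous three-level atoms, we prove that the topological entropy is positive if and only if the two couplings are nonzero and unequal and the one-body density matrix has three distinct eigenvalues. Arbitrarily weak correlations are therefore enough. For a continuous distribution of local fields, however narrow, we prove that no horseshoe exists. A few-body model with hyperbolic chaos can then describe the late-time response only if that response is quasi-periodic. The chaotic phase is thus either a transient or a failure of dynamical reduction to such models. The inhomogeneous result holds for generic couplings and every prime number of levels, and it extends to any number of levels when one state holds more than half of the atoms.

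## I. Introduction

Atoms coupled to a common cavity mode interact all-to-all. After a quench, their collective coherence can decay, settle to a constant, or oscillate without any drive. For two-level atoms with exchange interactions the mean-field equations are integrable, and a few effective spins capture the late-time motion [2]. Much of this picture appears to survive the breaking of integrability [3].

Valencia-Tortora *et al.* [1] extended it to $N$-level atoms. They proposed a *dynamical reduction hypothesis*: collective observables eventually follow a few-body Hamiltonian, whether or not the model is integrable. They sorted the responses into decay (Phase-I), relaxation to a constant (Phase-II), and periodic, quasi-periodic or chaotic oscillations (Phase-III, IV and IV$^\star$). In their three-level simulations, chaos appeared above a threshold in the initial quantum correlations and persisted at moderate inhomogeneity. They supported the hypothesis by a fit in Phase-III, while the fit did not converge in Phase-IV$^\star$.

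Later work has focused on the homogeneous system. Balducci and Ziolkowska [4] traced the chaos to permutation sectors with a higher-dimensional classical limit, building on Ref. [5]. Ziolkowska and Mikheev [6] studied its suppression by quantum fluctuations. In these works, counting arguments show that chaos is allowed and simulations show that it occurs. Non-integrability has been proved for a different $SU(3)$ Hamiltonian [7]. We know of no proof of chaos in the cavity model, and of no rigorous result on its fate in inhomogeneous fields.

### A. Summary of results

We first replace the counting criterion for homogeneous three-level atoms by a necessary and sufficient condition for chaos (Theorem 1).

Our main result is that inhomogeneity is a singular perturbation of the chaotic phase. Chaotic motion contains homoclinic orbits, which leave a periodic motion and return to it. With a continuum of local fields, such an excursion must restore the state of the atoms at every detuning, so the cavity pulse must be reflectionless. We prove that reflectionless excursions form a finite-dimensional family with linear dynamics, although the model is not integrable (Theorem 2). It follows that Phase-IV$^\star$ cannot be the late-time limit of a hyperbolic few-body model (Theorem 3). This includes the effective Hamiltonians of Ref. [1] in both cases where chaos was reported there, and it holds for any order of the large-size and long-time limits.

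### B. Organization of the manuscript

Section II introduces the model. Section III formulates the reduction hypothesis and states the theorems. Sections IV and V treat homogeneous and inhomogeneous fields, and Sec. VI discusses the scope of the results. Three technical proofs are given in the Appendices.

## II. Preliminaries

### A. The model

We consider the spin-exchange Hamiltonian of Ref. [1] on $L$ sites,

$$
\hat H=\sum_{j=1}^L\sum_{n=1}^N n\Delta_j\hat\Sigma^{(j)}_{n,n}-\sum_{n,m=1}^{N-1}\chi_{n,m}\hat\Sigma_{n+1,n}\hat\Sigma_{m,m+1}. \tag{1}
$$

Here $\hat\Sigma^{(j)}_{n,m}=\hat b^\dagger_{n,j}\hat b_{m,j}$, $\hat\Sigma_{n,m}=\sum_j\hat\Sigma^{(j)}_{n,m}$, and $\chi_{n,m}\propto g_ng_m$ with $g_n\ge0$. The level spacings $\Delta_j$ follow a probability distribution $\nu$ of bounded support. The box distribution of width $W$ used in Ref. [1] has no point masses when $W>0$.

### B. Mean-field limit

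Let $\rho(\Delta,t)$ be the one-body density matrix of the atoms with spacing $\Delta$, and let $\rho_c=\int\rho\,d\nu$. The entries of $\rho_c$ are the collective populations and coherences. We measure energies in units of the collective exchange rate, so that $\sum_ng_n^2=1$. The mean-field equations are

$$
i\dot\rho=[\Delta K+V,\rho],\qquad V=-\psi D-\bar\psi D^\dagger,\qquad \psi=\operatorname{Tr}(D^\dagger\rho_c), \tag{2}
$$

where $K=\operatorname{diag}(1,\dots,N)$ and $D=\sum_ng_n|n+1\rangle\langle n|$. Distances between states are taken in $L^2(\nu)$, and we write $\operatorname{Ad}(U)\rho=U\rho U^{-1}$. Equation (2) conserves $\operatorname{Tr}(K\rho_c)$ and the spectrum of each $\rho(\Delta)$. It is invariant under the global phase rotations $\operatorname{Ad}(e^{i\alpha K})$.

The commutator $[D,D^\dagger]$ is diagonal, with entries $c_n=g_{n-1}^2-g_n^2$, where $g_0=g_N=0$. We call the couplings *generic* if

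$$
\sum_{n\in A}c_n\ne0\quad\text{for every nonempty proper subset }A\subset\{1,\dots,N\}. \tag{3}
$$

This excludes finitely many hyperplanes in the variables $g_n^2$. For $N=3$ it means that $g_1g_2(g_1-g_2)\neq0$, which removes only the $SU(2)$ limits.

### C. Regular and chaotic motion

A solution $\rho_0$ is *periodic* if $\rho_0(t+T)=\operatorname{Ad}(e^{i\alpha K})\rho_0(t)$ for some $T>0$ and some $\alpha$. A solution $\rho$ is *homoclinic to $\rho_0$ with rate $\lambda>0$* if

$$
\|\rho(t)-\rho_\pm(t)\|=O(e^{-\lambda|t|})\quad\text{as }t\to\pm\infty,
$$

where $\rho_\pm$ are copies of $\rho_0$ shifted in time and phase.

A signal is *quasi-periodic* if it is a continuous function of a linear flow on a finite-dimensional torus. This covers Phases I to IV.

A *horseshoe* is a compact invariant set which, modulo the global phase, is a Hölder-embedded suspension of a transitive shift of finite type with positive entropy. Its periodic orbits are dense in it. So are the orbits homoclinic to any one of them, and these share a common rate [8].

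## III. Classification of dynamical responses

### A. Dynamical reduction hypothesis

A *few-body model* consists of three objects:

- A smooth flow $\varphi_t$ on a finite-dimensional manifold, commuting with a free $U(1)$ action. Typically the manifold is a level set of the conserved quantities of an effective Hamiltonian.
- A smooth matrix-valued readout $F$, with $F(e^{i\alpha}x)=\operatorname{Ad}(e^{i\alpha K})F(x)$.
- A compactly supported probability measure $\mu$, invariant under the flow and under $U(1)$.

Take any sequence of solutions of Eq. (2) whose field distributions $\nu_k$ lie in a common interval and converge weakly to $\nu$. Take time windows whose lengths tend to infinity. In the $k$th solution, draw a time $t$ uniformly from the window and apply a uniformly random global phase.

We say that the model *describes the late-time response* if, for some such sequence, the law of the signal $\rho_c(t+\cdot)$ converges to the law of $F(\varphi_\cdot x)$ with $x\sim\mu$. Signals carry the topology of locally uniform convergence.

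This holds, in particular, if $\rho_c(t)-F(\varphi_tx)\to0$ for a $\mu$-typical $x$. It is weaker than that condition, because it requires no matching of individual trajectories. It also allows finite $L$, with $L\to\infty$ and $t\to\infty$ taken in any order.

### B. Chaotic effective models

We call the model *chaotic* if, modulo $U(1)$, the measure $\mu$ is ergodic, has no rest point in its support, and is of one of two types:

- (a) the Liouville measure restricted to an invariant set of positive volume, on which all Lyapunov exponents transverse to the flow are nonzero;
- (b) a Gibbs measure on a hyperbolic horseshoe.

We use two standard properties of these measures. Let $W^s$ and $W^u$ denote stable and unstable manifolds, saturated by the flow and by $U(1)$. We count only orbits that stay inside a fixed small neighborhood of $\operatorname{supp}\mu$.

**(F1)** Hyperbolic periodic orbits $x_0$ with the following properties pass arbitrarily close to each point of $\operatorname{supp}\mu$. For almost every $x$, $W^u(x)$ meets $W^s(x_0)$ transversally, and $W^s(x)$ meets $W^u(x_0)$ transversally. The transverse homoclinic orbits of $x_0$ accumulate on all of $\operatorname{supp}\mu$.

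**(F2)** Let $\mathcal G$ be an invariant set of full measure. For almost every pair $(x,x')$, all transverse intersections of $W^u(x)$ and $W^s(x')$ lie in $\mathcal G$.

For type (a), these are Katok's closing and shadowing results and the absolute continuity of the invariant laminations [9,10]. For type (b), they follow from symbolic dynamics and local product structure [8].

### C. Classification for multilevel cavity QED

**Theorem 1.** *Let $N=3$ and $W=0$. The flow on the set of density matrices with a given spectrum has positive topological entropy if and only if $g_1g_2(g_1-g_2)\ne0$ and the three eigenvalues are distinct. In that case it has a horseshoe at every sufficiently small $|\psi|>0$.*

Let $q$ denote the smallest prime factor of $N$.

**Theorem 2.** *Let $\nu$ have no point masses and let the couplings be generic. Let $\rho_0$ be a periodic solution with $\psi_0\not\equiv0$. If $N$ is not prime, assume that $\rho_0(\Delta)$ has an eigenvalue larger than $1/q$ on a set of positive $\nu$-measure. Fix $\lambda>0$, and let $\mathcal H$ be the closure of the union of all orbits homoclinic to $\rho_0$ with rate $\lambda$.*

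*Then $\mathcal H$ is compact, and every invariant probability measure on $\mathcal H$ is carried by quasi-periodic solutions. In particular, for prime $N$, Eq. (2) has no horseshoe.*

**Theorem 3.** *Let $\nu$ have no point masses and let the couplings be generic. Suppose that a chaotic few-body model describes the late-time response. If $N$ is not prime, assume that $F$ has an eigenvalue larger than $1/q$ somewhere on $\operatorname{supp}\mu$.*

*Then $t\mapsto F(\varphi_tx)$ is quasi-periodic for $\mu$-almost every $x$.*

Thus the chaos of an effective model, whatever its number of degrees of freedom, cannot appear in any collective coherence.

**Corollary.** *Let $W>0$ and let the couplings be generic. Take any $U(1)$-symmetric single-spin exchange Hamiltonian of Ref. [1], with arbitrary effective parameters, either for $N=3$ or for pure states with $N=4$. Almost none of its trajectories with a positive Lyapunov exponent describes the late-time response.*

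*Proof.* Here the effective spin is itself the readout. Almost every such trajectory lies on a regular level of the energy and of $\operatorname{Tr}(K\rho_c)$.

The $U(1)$ action is free on a regular level. Indeed, a state with a nontrivial stabilizer has no coherence between adjacent levels, and in the two cases considered its motion is then a pure phase rotation.

The phase space has dimension at most six, so the reduced level has dimension at most three. One positive exponent therefore implies hyperbolicity. By Pesin's theory [10], almost every such trajectory is typical for a measure of type (a), and this measure has positive entropy. Theorem 3 would make almost all of its trajectories quasi-periodic, which is a contradiction. ∎

## IV. Homogeneous systems

In this section we prove Theorem 1. The idea is that at small $|\psi|$ the dynamics becomes a slowly modulated pendulum. A similar pendulum is known near abnormal geodesics in sub-Riemannian geometry [11].

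### A. Equations of motion

We set $\Delta=0$ and $\rho=\rho_c$, and define

$$
s=g_2\rho_{21}-g_1\rho_{32},\qquad \zeta=\rho_{31},\qquad c=\sum_nc_n\rho_{nn},
$$

$$
\beta=g_1g_2(1-3\rho_{22}),\qquad \kappa=6g_1g_2(g_1^2-g_2^2).
$$

With $\psi=g_1\rho_{21}+g_2\rho_{32}$, Eq. (2) gives

$$
\dot\psi=-ic\psi,\qquad \dot c=\kappa\operatorname{Im}(\bar\psi s),\qquad \dot s=i(\beta\psi+\bar\psi\zeta),\qquad \dot\zeta=i\psi s. \tag{4}
$$

Hence $r=|\psi|$ is conserved, and

$$
\frac{d}{dt}\Big[\frac{c^2}{2}+\kappa\operatorname{Re}(\bar\psi s)\Big]=-\kappa\operatorname{Im}(\bar\psi^2\zeta). \tag{5}
$$

If $\kappa=0$, then $c$ is constant. Equation (2) has constant coefficients in a rotating frame, so every solution is quasi-periodic and the entropy vanishes.

If two eigenvalues coincide, the phase space has dimension at most four. States with $\psi=0$ are at rest. Elsewhere, fixing $\operatorname{Tr}(K\rho)$ and removing the global phase leaves a flow on a surface. Such a flow has zero entropy, and restoring the phase adds none [8].

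From now on we assume that $\kappa\ne0$ and that the eigenvalues are distinct. Where $s\ne0$, we use the global phase to make $s$ real with $\kappa s>0$.

### B. The slow motion

Consider the states with $\psi=c=0$. Their populations are

$$
(\rho_{11},\rho_{22},\rho_{33})=\tfrac13(1,1,1)+m\,(1-3g_2^2,\;1,\;1-3g_1^2),
$$

and $m$ is fixed by $\operatorname{Tr}(K\rho)=2+3(g_2^2-g_1^2)m$. Fixing the spectrum is then equivalent to

$$
s^2+|\zeta|^2=\varrho^2,\qquad s^2(\beta+\operatorname{Re}\zeta)=J, \tag{6}
$$

where

$$
2\varrho^2=\operatorname{Tr}\rho^2-\sum_n\rho_{nn}^2,\qquad J=\frac{\det(\rho_{22}\mathbb 1-\rho)}{2g_1g_2}.
$$

Both constants depend only on $m$ and on the spectrum.

We claim that, for a suitable $m$, Eq. (6) has a solution with $\kappa s>0$, $\operatorname{Im}\zeta>0$ and $J\ne0$. The traceless Hermitian matrices $\sigma=\rho-\mathbb 1/3$ with $\psi=c=0$, $\kappa s>0$ and $\operatorname{Im}\zeta>0$ form a convex cone. Among all nonzero traceless matrices, the ratio $\det\sigma/(\operatorname{Tr}\sigma^2)^{3/2}$ is extremal exactly at degenerate spectra. Both extremes occur on the boundary of the cone, at

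$$
\sigma=\pm\big(|e\rangle\langle e|-\mathbb 1/3\big),\qquad e=(g_2,0,g_1).
$$

By continuity and rescaling, every nondegenerate spectrum occurs inside the cone. Since $s\operatorname{Im}\zeta\neq0$ there, Eq. (6) can still be solved for $\zeta$ after a small change of $m$. We can thus arrange that $\rho_{22}$ is not an eigenvalue, which gives $J\ne0$.

Eliminating $\operatorname{Re}\zeta$ from Eq. (6), we find

$$
s^4(\operatorname{Im}\zeta)^2=P(s^2),\qquad P(u)=u^2(\varrho^2-u)-(J-\beta u)^2 .
$$

The cubic $P$ is positive at $-\infty$, negative at $0$, positive at the solution just found, and negative at $+\infty$. Its three roots are therefore simple. Hence Eq. (6) defines a regular closed curve $\mathcal C$ with $\kappa s>0$, along which $\operatorname{Im}\zeta$ has two simple zeros. We parametrize $\mathcal C$ by an angle $\tau$ and write its points as $(s_0(\tau),\zeta_0(\tau))$.

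### C. Chaos induced by quantum correlations

Let $\psi=re^{i\theta}$. In our gauge Eq. (4) becomes

$$
\dot\theta=-c-\varpi,\qquad \dot s=-r\big[\beta\sin\theta+\operatorname{Im}(e^{-i\theta}\zeta)\big],\qquad \dot\zeta=irse^{i\theta}-2i\varpi\zeta, \tag{7}
$$

with $\varpi=(r/s)[\beta\cos\theta+\operatorname{Re}(e^{-i\theta}\zeta)]$. At $\theta=0$, the vector field for $(s,\operatorname{Re}\zeta,\operatorname{Im}\zeta)$ equals $r/(2s^2)$ times the cross product of the gradients of the two functions in Eq. (6). It is therefore tangent to $\mathcal C$ and nowhere zero on it.

Set $r=\varepsilon^2$ and $c=-\varepsilon v$, and let a prime denote $d/d(\varepsilon t)$. Since $\mathcal C$ is regular, the implicit function theorem makes $(\theta,v,\tau)$ coordinates on the reduced level set, for bounded $v$ and small $\varepsilon$. The equations are smooth in $\varepsilon$ and read

$$
\theta'=v+O(\varepsilon),\qquad v'=\kappa s_0(\tau)\sin\theta+O(\varepsilon),\qquad \tau'=\varepsilon\, b(\theta,\tau)+O(\varepsilon^2),
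$$

with $b(0,\tau)\neq0$.

At $\varepsilon=0$, the circle $\theta=v=0$ is normally hyperbolic, and its separatrix is

$$
\theta_0(t)=4\arctan e^{\sqrt{\kappa s_0}\,t}.
$$

By Fenichel's theorem [12], the circle and its stable and unstable manifolds persist and depend differentiably on $\varepsilon$, to any fixed order. Since $b(0,\tau)\ne0$, the perturbed circle is a hyperbolic periodic orbit.

We measure the splitting of the two manifolds by Melnikov's method [13], using the function $\mathcal E=v^2/2+\kappa s(\cos\theta-1)$. Equations (5) and (7) give the exact relation

$$
\mathcal E'=\varepsilon\kappa\big[\beta\sin\theta+\operatorname{Im}(e^{-i\theta}\zeta)-\operatorname{Im}(e^{-2i\theta}\zeta)\big]. \tag{8}
$$

On the periodic orbit, $\mathcal E=O(\varepsilon^2)$. Along either manifold, the bracket in Eq. (8) approaches its value at the asymptotic point of the periodic orbit exponentially, uniformly in $\varepsilon$. We can thus integrate up to the section $\theta=\pi$ and evaluate the leading order on the separatrix. The sine terms cancel by parity, leaving

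$$
\begin{aligned}
\mathcal E^u(\tau)-\mathcal E^s(\tau)&=\varepsilon\kappa\operatorname{Im}\zeta_0\int_{-\infty}^{\infty}(\cos\theta_0-\cos2\theta_0)\,dt+O(\varepsilon^2)\\
&=\frac{4\varepsilon\kappa}{3}\,\frac{\operatorname{Im}\zeta_0(\tau)}{\sqrt{\kappa s_0(\tau)}}+O(\varepsilon^2).
\end{aligned} \tag{9}
$$

Here we used $\cos\theta_0-\cos2\theta_0=8\operatorname{sech}^2u\tanh^2u-2\operatorname{sech}^2u$, with $u=\sqrt{\kappa s_0}\,t$. By smooth dependence, the remainder is also $O(\varepsilon^2)$ after differentiation in $\tau$.

Near the separatrix, $(\mathcal E,\tau)$ are coordinates on the section. The simple zeros of $\operatorname{Im}\zeta_0$ therefore give transverse homoclinic orbits for all small $\varepsilon>0$. The Smale–Birkhoff theorem [8] yields a horseshoe, and Theorem 1 follows. ∎

The cat states of Ref. [1], labeled by $p\in(0,1/3]$, have eigenvalues $0$ and $(1\pm o)/2$. Here $o\in(0,1)$ is the overlap of the two normalized amplitude vectors. These eigenvalues are distinct for every $p>0$. The reported threshold $p^\star\approx0.3$ thus marks where one family of initial states enters a chaotic region. No minimal amount of correlation is needed for chaos to exist.

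## V. Effects of inhomogeneous fields

We now prove Theorems 2 and 3. We treat the detuning as a complex spectral parameter $z$, as in inverse scattering theory. The link between reflectionless potentials, rational matrices and linear flows on Grassmannians is classical for integrable equations [14]. Here we derive it, without integrability, for the homoclinic solutions of Eq. (2).

### A. Scattering by a homoclinic excursion

For a solution of Eq. (2), let $U(z;t,t')$ be the propagator of

$$
i\dot u=(zK+V(t))u, \tag{10}
$$

and abbreviate $U(z;t,0)$ by $U(z,t)$. It is entire in $z$, with norm at most $e^{N|\operatorname{Im}z||t-t'|}$. Subscripts indicate the solution that generates $V$.

Let $\rho$ be homoclinic to $\rho_0$ with rate $\lambda$, and fix $\eta=\lambda/(4N)$. By Duhamel's formula, the limits

$$
G_\pm(z,t)=\lim_{t'\to\pm\infty}U(z;t,t')\,U_\pm(z;t',t)
$$

exist and are holomorphic in the strip $|\operatorname{Im}z|\le\eta$. They have unit determinant, are unitary for real $z$, and tend to $\mathbb 1$ as $t\to\pm\infty$, respectively. They also satisfy

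$$
G_\pm(z,t)=U(z,t)\,G_\pm(z,0)\,U_\pm(z,t)^{-1},\qquad \rho(\Delta,t)=\operatorname{Ad}(G_\pm(\Delta,t))\rho_\pm(\Delta,t). \tag{11}
$$

After a shift in time and phase, we may take $\rho_-=\rho_0$ and $\rho_+(t)=\operatorname{Ad}(e^{i\alpha_+K})\rho_0(t+t_+)$. The monodromy and scattering matrices are

$$
M(z)=e^{-i\alpha K}U_0(z,T),\qquad S(z)=\big[e^{i\alpha_+K}U_0(z,t_+)\big]^{-1}G_+(z,0)^{-1}G_-(z,0).
$$

By periodicity and Eq. (11), both $M(\Delta)$ and $S(\Delta)$ commute with $\rho_0(\Delta,0)$ for $\nu$-almost every $\Delta$.

We need two analytic facts, which are proved in Appendices A and B.

**Lemma 1.** *The matrices $G_\pm$ and $S$ extend meromorphically to $\mathbb C$. On each disc there is a holomorphic function $\delta\not\equiv0$, depending only on $\rho_0$ and $\lambda$, such that $\delta G_-$ is holomorphic for every homoclinic solution and every $t$.*

**Lemma 2.** *There is a $z_0$, independent of the solution, with the following properties. On $\Omega=\{|z|\ge z_0,\ |\operatorname{Im}z|\ge\eta/2\}$, Eq. (10) has a basis of solutions $w_n(z,t)\exp(-i\int_0^t\omega_n)$, holomorphic in $z$, with*

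$$
w_n=|n\rangle+O(z^{-1}),\qquad \omega_n=nz+\frac{c_n|\psi(t)|^2}{z}+O(z^{-2}) \tag{12}
$$

*uniformly in $t$. This basis is covariant under shifts in time and phase. For a homoclinic solution and $t\le0$,*

$$
w_n-w_n^-=O(e^{\eta t/4}),\qquad \omega_n-\omega_n^-=O(e^{\eta t/4}/z),
$$

*where the superscript refers to $\rho_-$. Moreover, $G_-=\mathbb 1+O(1/z)$ in the strip $|\operatorname{Im}z|\le\eta$.*

By covariance, the vectors $w_n^-(z,0)$ are eigenvectors of $M(z)$ on $\Omega$, with eigenvalues

$$
\exp\Big[-in(\alpha+zT)-\frac{ic_n}{z}\int_0^T|\psi_0|^2dt+O(z^{-2})\Big]. \tag{13}
$$

For large $z_0$, these eigenvalues have distinct moduli.

### B. Homoclinic excursions are reflectionless

**Lemma 3.** *Under the assumptions of Theorem 2, $S(z)$ commutes with $M(z)$ for all $z$.*

*Proof.* Let $\mathbb F$ be the field of meromorphic functions on $\mathbb C$. We first show that the characteristic polynomial of $M$ is irreducible over $\mathbb F$.

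Suppose that it has a proper monic factor. Up to sign, the constant term of this factor is a product of eigenvalues of $M(z)$. The eigenvalues and their inverses are bounded by $e^{O(1+|z|)}$. The constant term is therefore entire, zero-free and of exponential type, so it equals $e^{az+b}$.

On the upper component of $\Omega$, it is also, up to sign, the product of the eigenvalues (13) over a fixed nonempty proper subset $A$. Comparing the terms of order $1/z$ gives $\sum_{n\in A}c_n=0$, which contradicts Eq. (3).

It follows that the matrices over $\mathbb F$ commuting with $M$ form the field $\mathbb F[M]$, of degree $N$. Those that also commute with $S$ form a subfield $\mathbb F[Z]$, whose degree is $N/\ell$ for some divisor $\ell$ of $N$. The characteristic polynomial of $Z$ is the $\ell$th power of its minimal polynomial.

Outside a discrete set of $\Delta$, the linear system expressing commutation with $M(\Delta)$ and $S(\Delta)$ has its generic rank, and the first $N/\ell$ powers of $Z(\Delta)$ remain independent. Every solution of this system is then a polynomial in $Z(\Delta)$.

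Since $\nu$ has no point masses, this applies to $\rho_0(\Delta,0)$ for almost every $\Delta$. All of its eigenvalues therefore have multiplicities divisible by $\ell$. If $\ell>1$, they are at most $1/\ell\le1/q$. For composite $N$ this is excluded by assumption. For prime $N$ it gives $\rho_0=\mathbb 1/N$ and $\psi_0\equiv0$, which is also excluded. Hence $\ell=1$, and $M$ commutes with $S$. ∎

**Lemma 4.** *Under the same assumptions, $G_-(\cdot,t)$ is rational and equals $\mathbb 1$ at infinity. There is a single real monic polynomial $d(z)$, without real zeros, such that $dG_-$ is a polynomial for all homoclinic solutions of rate $\lambda$ and all $t$.*

*Proof.* By time translation it suffices to take $t=0$. Define a holomorphic matrix $\widehat G$ on $\Omega$ by

$$
\widehat G\,w_n^-(z,0)=\exp\Big[-i\int_{-\infty}^0(\omega_n-\omega_n^-)\,dt\Big]\,w_n(z,0).
$$

Lemma 2 gives $\widehat G=\mathbb 1+O(1/z)$.

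Take $z$ in the overlap of $\Omega$ with the strip, and consider the solution of Eq. (10)

$$
u(t)=G_-(z,t)\,U_0(z,t)\,w_n^-(z,0).
$$

As $t\to-\infty$, its exponential rate is $n\operatorname{Im}z+O(1/z)$, because $G_-\to\mathbb 1$.

By Lemma 3, $w_n^-(z,0)$ is an eigenvector of $S$. Hence $u(t)$ is also $G_+(z,t)$ times a multiple of the $n$th basis solution of $\rho_+$. It therefore has the same rate as $t\to+\infty$.

Expand $u$ in the basis of Lemma 2. The rates of different basis solutions are separated, so any component other than the $n$th would dominate in one of the two time directions. Thus $u$ is a multiple of the $n$th basis solution. The limit $t\to-\infty$ fixes the multiple and shows that $G_-=\widehat G$ on the overlap.

By Lemma 1 and analytic continuation, $G_-=\widehat G$ on both components of $\Omega$. Together with the estimate in the strip, this shows that $G_-$ has no poles for $|z|\ge z_0$ and tends to $\mathbb 1$ at infinity. It is therefore rational.

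Lemma 1, applied to the disc $|z|\le z_0$, confines the poles to a fixed finite set and bounds their orders. None of them is real. We let $d$ vanish to sufficient order at these points and at their complex conjugates. ∎

### C. Absence of horseshoes

We can now prove Theorem 2. Let $\mathcal U$ be the set of rational matrices $G$ that are unitary on the real axis, with $\det G=1$, $G(\infty)=\mathbb 1$ and $dG$ polynomial. This set is compact, since the polynomials $dG$ have bounded degree and are uniformly bounded on a real interval. The matrix $dG^{-1}=d(z)G(\bar z)^\dagger$ is also a polynomial.

On the finite-dimensional space $E=(\mathbb C[z]/(d^2))^N$, define the subspace

$$
\Lambda(G)=dG^{-1}E .
$$

The module $dG^{-1}\mathbb C[z]^N$ contains $d^2\mathbb C[z]^N$, and its codimension is $\deg\det(dG^{-1})=N\deg d$. The dimension of $\Lambda(G)$ is thus constant, so $\Lambda$ maps $\mathcal U$ continuously into a Grassmannian.

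This map is injective. If $\Lambda(G)=\Lambda(G')$, then $G'G^{-1}$ is a polynomial equal to $\mathbb 1$ at infinity, so $G'=G$. By compactness, $G$ is a continuous function of $\Lambda(G)$.

Invertible entire matrices act on $E$ as automorphisms, through their Taylor expansions at the zeros of $d$. In Eq. (11), the propagator $U$ of the unknown solution therefore drops out:

$$
\Lambda(G_-(t))=U_-(t)\,\Lambda(G_-(0)). \tag{14}
$$

This is a linear evolution determined by the periodic solution alone.

By Floquet's theorem on $E$, we can write $U_0(t)=e^{i\alpha tK/T}\,\Pi(t)\,e^{t\mathcal A}$, with $\Pi$ of period $T$ and $\mathcal A$ constant. The state $\hat\rho(t)=\operatorname{Ad}(e^{-i\alpha tK/T})\rho_0(t)$ also has period $T$. Equations (11) and (14) show that every homoclinic solution has the form

$$
\rho(t)=\operatorname{Ad}(Ge^{i\gamma K})\,\hat\rho(t_1),\qquad \Lambda(G)=e^{i\gamma K}\,\Pi(t_1)\,e^{t_1\mathcal A}\Lambda_0 ,
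$$

for some fixed subspace $\Lambda_0$, with $\dot t_1=1$ and $\dot\gamma=\alpha/T$.

Consequently, $\mathcal H$ is a continuous factor of a compact invariant subset of the product of a two-torus and a Grassmannian. The flow on this product is a rotation times $e^{t\mathcal A}$.

Every invariant measure on $\mathcal H$ lifts to this subset, where almost every point is recurrent. Use the Plücker embedding and the Jordan form of $\mathcal A$. As $t\to\infty$, a projective orbit accumulates only on sums of true eigenvectors whose eigenvalues have one common real part. A recurrent point is therefore such a sum, and its orbit is quasi-periodic. This proves the statement about measures, and the variational principle gives $\mathcal H$ zero topological entropy.

Finally, suppose that $N$ is prime and that a horseshoe exists. If $\psi$ vanished on it, the flow there would be isometric and would have zero entropy. So the horseshoe contains a periodic solution with $\psi_0\not\equiv0$. It then lies in the corresponding set $\mathcal H$, which is impossible. ∎

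### D. Breakdown of chaotic dynamical reduction

The following statement, proved in Appendix C, connects the few-body model to exact solutions.

**Lemma 5.** *Suppose that a chaotic model describes the late-time response. For almost every $x$, there is a solution $R(\varphi_tx)$ of Eq. (2) with collective signal $F(\varphi_tx)$.*

*For each periodic orbit $x_0$ in (F1), there is a periodic solution $\rho_0$ with signal $F(\varphi_tx_0)$, isospectral to $R(x)$ for a typical $x$. The signal of each transverse homoclinic orbit of $x_0$ is the signal of a solution homoclinic to $\rho_0$, with a rate that depends only on $x_0$.*

To prove Theorem 3, suppose first that $\operatorname{Tr}(D^\dagger F)$ vanishes on $\operatorname{supp}\mu$. Then $R(\varphi_tx)=\operatorname{Ad}(e^{-i\Delta Kt})R(x)$. The populations are constant, and the coherences are Fourier transforms of measures without point masses. By Wiener's theorem their mean square is zero, and by stationarity they vanish. The signal is constant.

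Otherwise, (F1) lets us choose $x_0$ with $\psi_0\not\equiv0$. For composite $N$ we must also check the eigenvalue condition. If all eigenvalues of $\rho_0(\Delta)$ were at most $1/q$, the same would hold for $R(x)$, and hence for $F$ along a typical orbit. Such an orbit is dense in $\operatorname{supp}\mu$ modulo $U(1)$, so this contradicts the assumption.

Theorem 2 therefore applies. The homoclinic orbits of $x_0$ accumulate on $\operatorname{supp}\mu$, and $\mathcal H$ is compact. Hence every signal $F(\varphi_\cdot x)$ with $x\in\operatorname{supp}\mu$ is the signal of a solution in $\mathcal H$. The law of these signals lifts to an invariant measure on $\mathcal H$, so almost all of them are quasi-periodic. ∎

## VI. Discussion

### A. Lifetime of the chaotic response

Our results do not conflict with chaos seen over finite times. By Grönwall's inequality, a homogeneous trajectory is followed for times of order $\log(1/W)$ at least. Theorem 3 shows that chaotic few-body statistics cannot last indefinitely. For each such statistics with a non-quasi-periodic signal, there are a tolerance and a finite window length beyond which no initial state reproduces it. Otherwise we could build a sequence as in Sec. III A. The proof gives no estimate of this length.

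### B. Scope and open problems

For three-level atoms with nonzero, unequal couplings, Theorem 1 gives a horseshoe for every nondegenerate spectrum at $W=0$, while Theorem 2 excludes all horseshoes at any $W>0$. The chaotic region at $W>0$ in the phase diagram of Ref. [1] therefore describes a transient, unless it hosts a motion with no hyperbolic few-body description. We have not excluded this second possibility.

Several other questions remain open. We have not proved the reduction hypothesis in the regular phases. Theorem 3 does not cover effective models with additional zero Lyapunov exponents, trajectories atypical for the measures of Sec. III B, or composite $N$ when all eigenvalues are at most $1/q$. At $W=0$, we have not treated $N\ge4$, nor shown that the chaotic set has positive volume. All statements concern the mean-field dynamics without dissipation.

## Appendix A: Meromorphic continuation

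Here we prove Lemma 1. Let $\Phi$ be the time-$T$ map of Eq. (2) followed by $\operatorname{Ad}(e^{-i\alpha K})$. It is a smooth map of the Hilbert space of Hermitian functions in $L^2(\nu)$, and it fixes $\rho_0(0)$.

In the linearized equation, the feedback through $V$ has rank at most two. By Duhamel's formula, $D\Phi$ is an orthogonal operator plus a compact one. Its spectrum off the unit circle thus consists of isolated eigenvalues of finite multiplicity.

Choose $\vartheta\in(e^{-\lambda T},1)$ such that no eigenvalue has modulus $1/\vartheta$. By the strong unstable manifold theorem [15], the points whose backward iterates converge to $\rho_0(0)$ at least as fast as $\vartheta^n$ form, locally, a smooth finite-dimensional manifold. It has coordinates $y$ in which $|\Phi^{-1}y|\le\vartheta|y|$.

Every homoclinic solution of rate $\lambda$ meets this manifold after a shift in time and phase. Such shifts multiply $G_-$ on both sides by invertible entire matrices, so it suffices to work on the manifold.

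Let $A_z(y)=e^{-i\alpha K}U(z,T)$ for the solution starting at $y$. This matrix is smooth in $y$ and entire in $z$, and $A_z(0)=M(z)$. Define

$$
(\mathcal L_zh)(y)=A_z(\Phi^{-1}y)\,h(\Phi^{-1}y)\,M(z)^{-1}.
$$

For real $z$, we have $G_-(z,0)=\lim_n\mathcal L_z^n\mathbb 1$. By unitarity, any fixed point of $\mathcal L_z$ of the form $\mathbb 1+O(|y|)$ equals this limit. It is thus enough to construct such a fixed point meromorphically in $z$.

Fix a disc centered at the origin. Let $B_0$ bound $\|A_z\|\|M^{-1}\|$ on it, and choose an integer $k$ with $B_0\vartheta^k<1$. We seek a polynomial $h_0(y)$ of degree less than $k$, with $h_0(0)=\mathbb 1$, such that

$$
\mathcal L_zh_0-h_0=O(|y|^k).
$$

This is a finite linear system for the Taylor coefficients, with entries entire in $z$. It is block triangular in the degree. For real $z$, the diagonal blocks of $\mathcal L_z$ in positive degree have spectral radius at most $\vartheta$. The determinant $\delta(z)$ of the system is therefore not identically zero, and $\delta h_0$ is entire by Cramer's rule.

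The series

$$
h=h_0+\sum_{n\ge0}\mathcal L_z^n(\mathcal L_zh_0-h_0)
$$

converges like $\sum_n(B_0\vartheta^k)^n$. It is the required fixed point, and $\delta h$ is holomorphic on the disc. The function $\delta$ does not depend on $y$.

The same argument applied to $\Phi^{-1}$ continues $G_+$, and hence $S$. ∎

## Appendix B: Large detunings

Here we prove Lemma 2. By Eq. (2), $V$ and $\dot V$ are bounded and Lipschitz functions of the state. Set $Q_{mn}=V_{mn}/(n-m)$ for $m\ne n$ and $Q_{nn}=0$, so that $[K,Q]=-V$. The substitution $u=(\mathbb 1+Q/z)\tilde u$ turns Eq. (10) into

$$
i\dot{\tilde u}=\Big(zK+\frac Bz\Big)\tilde u,\qquad B=(\mathbb 1+Q/z)^{-1}(VQ-i\dot Q).
$$

For large $|z|$, the matrix $B$ is uniformly bounded, and $B_{nn}=c_n|\psi|^2+O(1/z)$. For a homoclinic solution, $B-B_-=O(e^{\lambda t})$.

In the strip, the new propagators grow at most at the rate $N\eta+O(1/z)$, which is less than $\lambda/2$. Duhamel's formula then gives $G_-=\mathbb 1+O(1/z)$.

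On $\Omega$, put $\tilde u=(|n\rangle+\xi)\exp(-i\int_0^t\omega_n)$ with $\xi_n=0$, and write $Y=B(|n\rangle+\xi)$. The equation becomes

$$
\omega_n=nz+\frac{Y_n}{z},\qquad \big[i\partial_t-(m-n)z\big]\xi_m=\frac{Y_m-Y_n\xi_m}{z}\quad(m\ne n).
$$

On bounded functions, the operator in brackets is inverted by a convolution whose kernel is bounded by $e^{-\eta|t|/2}$. For $|z|\ge z_0$, the resulting integral equation is a contraction of the unit ball. Its solution is holomorphic in $z$ and of order $1/z$. Uniqueness gives covariance, and $w_n=(\mathbb 1+Q/z)(|n\rangle+\xi)$ satisfies Eq. (12).

The convolution is also bounded in the norm $\sup_te^{-\eta t/4}|\cdot|$, in which $B-B_-$ is finite. Comparing the two contraction iterations in this norm gives the remaining estimates. ∎

## Appendix C: From chaotic statistics to homoclinic solutions

Here we prove Lemma 5. Transport along stable and unstable manifolds and around homoclinic loops is a standard tool for cocycles over hyperbolic systems [16].

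**Stationary states.** The collective signals are uniformly Lipschitz, so they lie in a compact space $\mathcal X$. For the $k$th solution, define a positive matrix-valued measure on $\mathbb R\times\mathcal X$ by

$$
f\mapsto\mathbb E\int f\big(\Delta,\rho_c(t+\cdot)\big)\,\rho(\Delta,t)\,d\nu_k .
$$

The average is over the random time and phase of Sec. III A. The trace of this measure is the product of $\nu_k$ and the law of the signal.

Along a subsequence these measures converge. The limit has a density with respect to its trace, and this density takes values in the density matrices. Evaluating it on the signal of $x$ gives a measurable map $x\mapsto R(x)\in L^2(\nu)$ with

$$
\int R(x)\,d\nu=F(x).
$$

The windows become long, and the propagator is continuous in $\Delta$ and in the signal. Therefore

$$
R(\varphi_tx)=\operatorname{Ad}(U_x(t))R(x),\qquad R(e^{i\alpha}x)=\operatorname{Ad}(e^{i\alpha K})R(x),
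$$

where $U_x$ is the propagator generated by the signal of $x$. By Fubini's theorem, after a change on a null set these identities hold for all $t$ and $\alpha$ on an invariant set $\mathcal G$ of full measure. This proves the first claim.

**Transport along invariant manifolds.** By Lusin's theorem, $R$ is continuous on a compact $U(1)$-invariant set of measure larger than $1/2$. We shrink $\mathcal G$ to the points that visit this set with frequency larger than $1/2$ in both time directions.

Suppose that the orbits of $x,y\in\mathcal G$ approach each other exponentially in the past. They visit the compact set simultaneously at arbitrarily early times. By unitarity,

$$
R(y)=\operatorname{Ad}\Big(\lim_{t\to-\infty}U_y(t)^{-1}U_x(t)\Big)R(x).
$$

The limit is uniform in $\Delta$ and continuous in $y$ along the unstable leaf. This formula defines a continuous function $R^u$ on $W^u(x)$ that agrees with $R$ on $\mathcal G$. In the same way we define $R^s$ on $W^s(x')$. By (F2), we can fix typical $x$ and $x'$ such that $R^u=R^s=R$ at every transverse intersection.

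**Passage near the periodic orbit.** Take a section at $x_0$ transverse to the flow and to $U(1)$, with return map $f$. Let $A(y)$ be the propagator over one return, followed by the phase rotation that leads back to the section, and let $M=A(x_0)$. These are unitary functions of $\Delta$, and $A$ is Lipschitz in $y$. On the local stable and unstable manifolds of $x_0$, define

$$
h^s(y)=\lim_nM^{-n}A(f^{n-1}y)\cdots A(y),\qquad h^u(y)=\lim_nA(f^{-1}y)\cdots A(f^{-n}y)M^{-n}.
$$

Consider orbit segments that stay near $x_0$ for $n\to\infty$ returns, with entry points tending to $y$ and exit points tending to $y'$. Their $j$th point is within $O(\vartheta^j+\vartheta^{n-j})$ of $x_0$, for some $\vartheta<1$. Telescoping the unitary product shows that their propagator is

$$
h^u(y')\,M^n\,h^s(y)+o(1). \tag{C1}
$$

By (F1), choose transverse intersections $a\in W^u(x)\cap W^s(x_0)$ and $b\in W^u(x_0)\cap W^s(x')$ on the local manifolds. Put

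$$
R_{\rm in}=\operatorname{Ad}(h^s(a))R^u(a),\qquad R_{\rm out}=\operatorname{Ad}(h^u(b)^{-1})R^s(b).
$$

For every large $n$, the inclination lemma [8] gives a transverse intersection of $W^u(x)$ and $W^s(x')$ that passes $x_0$ in $n$ returns. Its entry and exit points converge to $a$ and $b$ within those manifolds. Equation (C1) then gives

$$
\|R_{\rm out}-\operatorname{Ad}(M^n)R_{\rm in}\|\to0 .
$$

Since $\operatorname{Ad}(M)$ is an isometry, it must fix $R_{\rm out}$, and then $R_{\rm in}=R_{\rm out}$. We call this state $\rho_0(0)$. It is isospectral to $R(x)$ by construction.

**Homoclinic solutions.** Let a transverse homoclinic orbit of $x_0$ lead from $y_1$ on the local unstable manifold to $y_2$ on the local stable manifold, with propagator $U_{21}$. The inclination lemma lets us insert this excursion between two long passages near $x_0$. Applying Eq. (C1) twice shows that $h^s(y_2)U_{21}h^u(y_1)$ commutes with $\rho_0(0)$.

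Now evolve $\operatorname{Ad}(h^u(y_1))\rho_0(0)$ with the signal of the homoclinic orbit. In both time directions it approaches shifted copies of the periodic evolution of $\rho_0(0)$. The convergence is exponential, with a rate set by $x_0$.

Both evolutions are limits of the solutions $R(\varphi_ty)$ along the intersecting orbits just constructed. Their $\nu$-averages therefore equal $F$ along the respective orbits, so both solve Eq. (2). ∎
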